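\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\dd{{\rm d}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\RR{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\diff}{\mathsf{diff}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\Oa}{\Omega_{\app}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
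\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{A Lyapunov functional for the viscous vortex dipole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dolce and Gallay proved that the planar Navier--Stokes flow issued from two opposite
point vortices stays close to a pair of Lamb--Oseen vortices during $\mathrm{Re}^\sigma$
advection times, for any $\sigma<1$, and they justified the first correction to its
speed. We give a short proof of this theorem. It relies on a Lyapunov functional, built
from the kinetic energy and the $L^p$ norms of the vorticity, whose dissipation is an
average of deficits in the logarithmic Sobolev inequality. Advection leaves this
functional exactly invariant, so that a single corrector replaces the expansion to
arbitrary order. The argument covers the longer time scale
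$\mathrm{Re}/(\log\mathrm{Re})^\beta$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

At high Reynolds number, the vorticity of a planar flow often gathers into small cores
which carry one another along. The simplest such structure is the dipole. According to
Helmholtz and Kirchhoff, two point vortices of circulations $\pm\Gamma$ at distance $d$
translate forever at the speed $\Gamma/(2\pi d)$. In a viscous fluid each core spreads
and is strained by the other one, and one would like to know for how long the prediction
survives.

The question concerns the vorticity equation
\begin{equation}\label{eq:NS}
  \partial_t\omega + u\cdot\nabla\omega = \nu\Delta\omega\,,\qquad
  u=\nabla^\perp\Delta^{-1}\omega\,,\qquad x\in\RR^2\,,\quad t>0\,,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta^{-1}$ is the convolution with
$\frac1{2\pi}\log|x|$, with initial data
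\begin{equation}\label{eq:data}
  \omega^{in}=\Gamma\,\delta_{x_\ell}-\Gamma\,\delta_{x_r}\,,\qquad
  x_\ell=(-d/2,0)\,,\quad x_r=(d/2,0)\,.
\end{equation}
By \cite{GG}, exactly one solution $\omega\in C^0((0,\infty),L^1\cap L^\infty)$ is
bounded in $L^1$ and converges weakly to $\omega^{in}$ as $t\to0$. We compare it with
the pair of Lamb--Oseen vortices
\begin{equation}\label{eq:omapp}
  \omega_\app(x,t)=\frac{\Gamma}{\nu t}\Bigl[G\Bigl(\frac{x-z_\ell(t)}{\sqrt{\nu t}}\Bigr)
  -G\Bigl(\frac{x-z_r(t)}{\sqrt{\nu t}}\Bigr)\Bigr]\,,\qquad
  G(\xi)=\frac1{4\pi}\,\e^{-|\xi|^2/4}\,,
\end{equation}
centered at $z_\ell(t)=(-d/2,Z_2(t))$ and $z_r(t)=(d/2,Z_2(t))$. The aspect ratio, the
inverse Reynolds number and the two time scales of the problem are
\[
  \eps=\frac{\sqrt{\nu t}}{d}\,,\qquad \delta=\frac{\nu}{\Gamma}\,,\qquad
  T_\adv=\frac{d^2}{\Gamma}\,,\qquad T_\diff=\frac{d^2}{\nu}\,.
\]
Gallay \cite{Ga} justified the approximation \eqref{eq:omapp} for times of order
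$T_\adv$. Dolce and Gallay went much further.

\begin{theorem}\label{thm:DG} {\bf \cite[Theorem~1.2]{DG}}
For each $\sigma\in[0,1)$ there are $C,\delta_0>0$ with the following property. If
$\Gamma,d,\nu>0$ and $\delta\le\delta_0$, one can find a smooth function $Z_2$ with
$Z_2(0)=0$ such that, for $0<t<T_\adv\delta^{-\sigma}$,
\[
  \|\omega(t)-\omega_\app(t)\|_{L^1}\le C\,\Gamma\eps^2\,,\qquad
  Z_2'(t)=\frac{\Gamma}{2\pi d}\Bigl(1-2\pi\alpha\eps^4
  +\cO\bigl(\eps^5+\delta^2\eps+\delta\eps^2\bigr)\Bigr)\,.
\]
\end{theorem}

The constant $\alpha$ is defined in \eqref{def:alpha} below. Its numerical value is
$\alpha\approx22.24$, see \cite{DG} and the formal analysis in \cite{HNF}. The purpose
of this paper is to give a simple proof of Theorem~\ref{thm:DG}. We obtain it in the
following, somewhat stronger form.

\begin{theorem}\label{thm:main}
There are absolute constants $C,\beta,\delta_0>0$ with the following property. If
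$\Gamma,d,\nu>0$ and $\delta\le\delta_0$, one can find a smooth function $Z_2$ with
$Z_2(0)=0$ such that, for $0<t\le T_\diff\,|\log\delta|^{-\beta}$,
\begin{equation}\label{eq:main}
  \|\omega(t)-\omega_\app(t)\|_{L^1}\le C\,\Gamma\eps^2\,,\qquad
  \Bigl|\frac{2\pi d}{\Gamma}\,Z_2'(t)-1+2\pi\alpha\eps^4\Bigr|
  \le C\bigl(\eps^5+\delta\eps^4\bigr)\,.
\end{equation}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:DG} follows at once, because $\delta\eps^4\le\delta\eps^2$ and
$T_\adv\delta^{-\sigma}=T_\diff\,\delta^{1-\sigma}\le T_\diff|\log\delta|^{-\beta}$ when
$\delta$ is small enough, depending on $\sigma$. On the other hand, the original proof
also yields an expansion of the solution to any order in $\eps$, which ours does not.
\end{remark}

The difficulty is that, on the diffusive time scale, the advection terms carry a factor
$\delta^{-1}$. The proof in \cite{DG} follows the scheme devised by Gallay and
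\v{S}ver\'ak for vortex rings \cite{GSring}, and estimates the perturbation by a
quadratic form which these terms preserve only approximately. Every error must then be
small enough to absorb negative powers of $\delta$. This requires an approximate solution
of order $M>(3+\sigma)/(1-\sigma)$, and a relation between its vorticity and its stream
function which holds to the same order. It also requires a weight adapted to three
regions of the plane, and a coercivity estimate for the diffusion operator with that
weight.

We use instead a nonlinear functional which advection preserves exactly. The idea comes
from an observation of Carlen and Loss \cite{CL}: the $L^p$ norms of a diffusing point
mass, stirred by any incompressible flow, never exceed those of the heat kernel. For
$p=2$, this means that a vortex loses its kinetic energy no faster than the Lamb--Oseen
vortex does. But a vortex with smaller $L^p$ norms cannot have as much energy as the
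Gaussian, unless it is close to it. We express this through the functional
\[
  \cF[\Omega]=\frac1{8\pi}\int_1^2\biggl(\frac{\|\Omega\|_{L^p}^2}{\|G\|_{L^p}^2}-1\biggr)
  \frac{\dd p}{p(p-1)}-\cE[\Omega]\,,
\]
where $\Omega$ is the rescaled profile of one vortex and $\cE$ is half the kinetic energy
of the dipole. The evolution law of $\cF$ does not contain $\delta$, and its dissipation
is nonnegative by the logarithmic Sobolev inequality. We compare $\cF[\Omega]$ with the
value of $\cF$ on the Gaussian corrected by its elliptical deformation, of size $\eps^2$.
All errors are then $\cO(\eps^5)$, except for one linear term which averages out under
the fast rotation of the core. None of the four ingredients listed above is needed.
Besides standard elliptic and parabolic theory, we quote only three results: the
uniqueness theorem of \cite{GG}, Nash's $L^1$--$L^\infty$ estimate, and the logarithmic
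Sobolev inequality.

Several ideas are borrowed from earlier work. The self-similar formulation and the
elliptical corrector are those of \cite{Ga,DG}. Energy--Casimir functionals go back to
Arnold \cite{Ar}. The one attached to the Gaussian vortex, which is tangent to $\cF$, was
studied by Gallay and \v{S}ver\'ak \cite{GSarnold}, and Lemma~\ref{lem:Hardy} is a
version of their coercivity estimate, for which we include a direct proof. Letting the
exponent $p$ vary is Gross's method \cite{Gr}, applied to \eqref{eq:NS} in \cite{CL}; the
logarithmic Sobolev inequality also appears in the entropy method of Gallay and Wayne
\cite{GW}. For the Euler equation, nonlinear energy arguments control concentrated
vortices over long or infinite times \cite{CJY,Me,CW}. In the viscous case,
Theorem~\ref{thm:DG} has been extended to general pairs \cite{ZZ} and to vortex crystals
\cite{DD}, and self-similar triangles are treated in \cite{DT}. These works build on the
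method of \cite{GSring,DG}, and we are not aware of another proof of
Theorem~\ref{thm:DG}. Our argument uses the odd symmetry of the dipole, and we make no
claim about other configurations.

\section{The equation for a single vortex}\label{sec:eq}

By scaling we assume that $\Gamma=d=1$, so that $\nu=\delta$ and $\eps^2=\delta t$. We
write $\jap{\xi}=1+|\xi|$, $\jap{f,g}=\int fg$, $\|f\|_p=\|f\|_{L^p}$ and
$\{f,g\}=\nabla^\perp f\cdot\nabla g$, and we recall that $\int f\{g,h\}$ is invariant
under cyclic permutations. The disk of radius $r$ centered at the origin is $B_r$.

Given a small number $\kappa>0$, we set
\[
  R=\eps^{-\kappa}\,,\qquad \beta=2/\kappa\,,\qquad T=\delta^{-1}|\log\delta|^{-\beta}\,.
\]
We always assume that $t\le T$, which means that $\delta^{-1}\le\e^R$. In particular
$\eps$ is as small as we wish if $\delta_0$ is small. The letter $N$ stands for exponents
which may change from line to line. Only finitely many occur and none depends on
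$\kappa$, so we can fix $\kappa$ such that
\[
  R^N\le\eps^{-1/2}\qquad\text{for all of them.}
\]
The constants $C$, and those implied by $\lesssim$ and $\cO$, are then absolute. Note
that $\e^{-R}=\cO(\eps^\infty)$.

\subsection{Reduction to a probability density}

Let $\tilde\rho(x)=\rho(-x_1,x_2)$. If
\begin{equation}\label{eq:rho}
  \partial_t\rho+u\cdot\nabla\rho=\delta\Delta\rho\,,\qquad
  u=\nabla^\perp\Delta^{-1}(\tilde\rho-\rho)\,,
\end{equation}
then $\omega=\tilde\rho-\rho$ solves \eqref{eq:NS}. To avoid any discussion of the
initial singularity, we start from smooth data at a time $t_0>0$ and let $t_0\to0$ at the
end. We take
\begin{equation}\label{eq:rhoin}
  \rho(x,t_0)=\eps_0^{-2}\,\Omega^{in}\bigl((x-x_r)/\eps_0\bigr)\,,\qquad \eps_0=\eps(t_0)\,,
\end{equation}
where the profile $\Omega^{in}$, which may depend on $t_0$, is \emph{admissible}. By this
we mean that it is smooth, even in each variable and of unit mass, that
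$G/2\le\Omega^{in}\le2G$, and that $\Omega^{in}=G$ outside $B_{1/(4\eps_0)}$. The
following standard facts are checked in Section~\ref{ssecA1}.

\begin{lemma}\label{lem:basic}
The solution of \eqref{eq:rho}, \eqref{eq:rhoin} is positive, belongs to the Schwartz
class, and satisfies
\begin{equation}\label{eq:basic}
  \int\rho=1\,,\quad \int x_1\rho=\frac12\,,\quad
  \rho\ge\tilde\rho\ \text{ for }x_1>0\,,\quad 0\le\rho\lesssim\eps^{-2}\,,\quad
  \int|x-x_r|^2\rho\lesssim\frac{\eps^2}{\delta^2}\,.
\end{equation}
Along a sequence $t_0\to0$, these solutions converge in $L^1\cap L^\infty$, for each
$t>0$, to a smooth solution $\rho$ of \eqref{eq:rho}, \eqref{eq:basic} such that
$\tilde\rho-\rho$ is the solution of \eqref{eq:NS}, \eqref{eq:data}.
\end{lemma}

We speak of the \emph{regular solutions} and of the \emph{limit solution}. Unless
otherwise stated, $\rho$ is any of them. Given a vertical position $Z(t)$, we define the
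profile $\Omega$ by
\[
  \rho(x,t)=\eps^{-2}\,\Omega(\xi,t)\,,\qquad x=\bigl(\tfrac12,Z(t)\bigr)+\eps\xi\,.
\]
Thus $0\le\Omega\lesssim1$, $\int\Omega=1$ and $\int\xi_1\Omega=0$. The mirror image of
$\xi$ is $\xi^*=(-\eps^{-1}-\xi_1,\xi_2)$, and we put $\cT f(\xi)=f(\xi^*)$. The stream
function $\Delta^{-1}\omega$ is then equal to $K\Omega$, where $K$ is the symmetric
operator
\begin{equation}\label{def:K}
  Kf(\xi)=\bigl(\cT\Delta^{-1}f-\Delta^{-1}f\bigr)(\xi)
  =\frac1{2\pi}\int\log\frac{|\xi-\eta^*|}{|\xi-\eta|}\,f(\eta)\,\dd\eta\,.
\end{equation}
In complex notation, $\eps(\xi-\eta^*)=1+\eps(\xi+\bar\eta)$. Since
$t\partial_t\eps=\eps/2$, equation \eqref{eq:rho} becomes
\begin{equation}\label{eq:Om}
  \delta\,(t\partial_t-\cL)\Omega=\bigl\{\eps Z'\xi_1-K\Omega\,,\,\Omega\bigr\}\,,\qquad
  \cL=\Delta+\tfrac12\,\xi\cdot\nabla+1\,.
\end{equation}

\subsection{Choice of the vertical position}

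We use a truncated center of mass, which is insensitive to the vorticity left far behind.
Fix odd functions $\vartheta_1,\vartheta_2\in C^\infty(\RR)$, bounded together with all
their derivatives, such that $\vartheta_1>0$ on $(0,\infty)$, $\vartheta_1=1$ on
$[\frac14,\infty)$, $\vartheta_2'>0$, and $\vartheta_2(y)=y$ for $|y|\le1$. We define
$Z(t)$ by
\begin{equation}\label{def:Z}
  \int\vartheta\rho\,\dd x=0\,,\qquad
  \vartheta(x,t)=\vartheta_1(x_1)\,\vartheta_2\bigl(x_2-Z(t)\bigr)\,.
\end{equation}
The integral equals $\int_{x_1>0}\vartheta\,(\rho-\tilde\rho)$. By \eqref{eq:basic}, as a
function of $Z$ it has a negative derivative and changes sign. So $Z(t)$ is uniquely
defined, is smooth in $t$, and depends continuously on $\rho(t)$ for the weak convergence
of probability measures. We have $Z(t_0)=0$ for a regular solution, and $Z(0+)=0$ for the
limit solution.

We call $B_R$ the core. The mass and the impulse lying outside the core are
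\[
  m=\int_{B_R^c}\Omega\,\dd\xi\,,\qquad J=\int_{B_R^c}\eps\xi_1\,\Omega\,\dd\xi\,.
\]

\begin{lemma}\label{lem:Z}
At any time when $m\le\eps^4$, we have
\begin{gather}\label{eq:mom}
  |J|\le J+3m\,,\qquad \eps\,\Bigl|\int_{B_R}\xi\,\Omega\Bigr|\lesssim m+|J|\,,\qquad
  \int|\xi|\,\Omega\lesssim\e^R\,,\\ \label{eq:Zp}
  2\pi Z'=\mathrm{Re}\iint_{B_R\times B_R}
  \frac{\Omega(\xi)\,\Omega(\eta)}{1+\eps(\xi+\bar\eta)}\,\dd\xi\,\dd\eta+\cO(m)\,.
\end{gather}
\end{lemma}

\begin{proof}
The set $\{|x_1|>1\}$ lies outside the core, and $\int_{|x_1|>1}x_1\rho\ge0$ by
\eqref{eq:basic}. As $\eps\xi_1=x_1-\frac12$, we get $J\ge-\frac32m$, which gives the
first bound. The second one follows from $\int\xi_1\Omega=0$ and from \eqref{def:Z},
because $\vartheta=\eps\xi_2$ in the core. For the third one, note that $\Omega$ has
standard deviation $\cO(\delta^{-1})$ and that at least half of its mass is in $B_R$.
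Hence $\int|\xi|\Omega\lesssim R+\delta^{-1}\lesssim\e^R$.

Next we differentiate the relation $\int\vartheta\omega=0$, using the symmetrized weak
form of \eqref{eq:NS} as in \cite{Sc}:
\[
  Z'\int\omega\,\partial_2\vartheta=\delta\int\omega\,\Delta\vartheta+\frac1{4\pi}\iint
  \bigl(\nabla\vartheta(x)-\nabla\vartheta(y)\bigr)\cdot\frac{(x-y)^\perp}{|x-y|^2}\,
  \omega(x)\omega(y)\,\dd x\,\dd y\,.
\]
All kernels are bounded. Each integral therefore changes by $\cO(m)$ if, in
$\omega=\tilde\rho-\rho$, we replace $\rho$ by its restriction to the core. Now
$\nabla\vartheta=(0,1)$ in the core and $\nabla\vartheta=(0,-1)$ in its mirror image. So
the left-hand side is $Z'(-2+\cO(m))$, and the right-hand side is $-I/\pi+\cO(m)$, where
$I$ is the real part of the double integral in \eqref{eq:Zp}.
\end{proof}

\section{The elliptical approximation}\label{sec:app}

In this section we construct the only corrector that we need. Let
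$\Ein(x)=\int_0^x(1-\e^{-y})\,\dd y/y$, and define $\Phi$ on $[0,\infty)$ by $\Phi(0)=0$
and
\begin{equation}\label{def:Phi}
  \Phi'(s)=\frac1{4\pi}\int_1^2\frac{(4\pi s)^{p-1}-1}{p-1}\,\dd p
  =-\frac1{4\pi}\,\Ein\Bigl(\log\frac1{4\pi s}\Bigr)\,.
\end{equation}
Then $\Phi''(s)=\int_1^2(4\pi s)^{p-2}\dd p$ is positive and decreasing, whereas
$s\Phi''(s)$ is increasing. The stream function $\Psi_0=\Delta^{-1}G$ satisfies
$\Psi_0-\Psi_0(0)=\frac1{4\pi}\Ein(|\xi|^2/4)=-\Phi'(G)$. Consequently
\begin{equation}\label{def:A}
  \nabla\Psi_0=-A\nabla G\,,\qquad\text{where}\quad
  A=\Phi''(G)=\frac{\e^{|\xi|^2/4}-1}{|\xi|^2/4}\,.
\end{equation}
Note that $AG\gtrsim\jap{\xi}^{-2}$. We shall also use the elementary bound
\begin{equation}\label{eq:decay}
  |\Delta^{-1}f(\xi)|\lesssim\jap{\xi}^{-1}\|\jap{\cdot}^4f\|_2
  \qquad\text{if}\quad\int f=0\,,
\end{equation}
which is obtained by subtracting $\log\jap{\xi}$ from the kernel $\log|\xi-\eta|$.

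\subsection{The operator $A+\Delta^{-1}$}

Let $\cX=L^2(\RR^2,A\,\dd\xi)$, and let $(r,\theta)$ be polar coordinates. The next lemma
is proved in Section~\ref{ssecA2}.

\begin{lemma}\label{lem:Hardy}
{\rm i)} If $v\in\cX$ contains only angular Fourier modes of order $n\ge2$, then
$\|A^{-1}\Delta^{-1}v\|_\cX\le\frac45\|v\|_\cX$.

\noindent{\rm ii)} If $v$ is bounded and compactly supported, with $\int v=0$ and
$\int\xi v=0$, then $-\jap{\Delta^{-1}v,v}\le\frac45\|v\|_\cX^2$.
\end{lemma}

Let $\cQ$ be the space of smooth functions on $\RR^2$ of the form $\ell(r)\cos2\theta$
whose derivatives of any order grow at most polynomially. An example is
$Q(\xi)=\xi_1^2-\xi_2^2$.

\begin{lemma}\label{lem:invert}
For any $\ell\in\cQ$ there is a unique $g\in G\cQ$ such that $Ag+\Delta^{-1}g=\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Hardy}, the map $g\mapsto A^{-1}(\ell-\Delta^{-1}g)$ is a contraction
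on the functions of $\cX$ of the form $g(r)\cos2\theta$. Let $g$ be its fixed point. Then
$\psi=\Delta^{-1}g$ is bounded by \eqref{eq:decay}, and solves $\Delta\psi=(\ell-\psi)/A$.
By interior elliptic estimates all derivatives of $\psi$ are bounded. Hence
$g/G=(\ell-\psi)/(AG)\in\cQ$.
\end{proof}

\subsection{The corrected profile}

We define $\Omega_2=kG$, with $k\in\cQ$, and the constant $\alpha$ by
\begin{equation}\label{def:alpha}
  A\Omega_2+\Delta^{-1}\Omega_2+\frac{Q}{4\pi}=0\,,\qquad
  \alpha=-\frac1\pi\int Q\,\Omega_2\,\dd\xi\,.
\end{equation}
These are the profile $\Omega_2^E$ and the constant $\alpha$ of
\cite[Sections~3.4 and~3.5]{DG}. Fix a smooth function $\chi:\RR_+\to[0,1]$, equal to $1$
on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\chi_R(\xi)=\chi(|\xi|/R)$. Our
approximate profile, and its stream function in the moving frame, are
\begin{equation}\label{def:Oa}
  \Oa=G\,\bigl(1+\eps^2\chi_Rk\bigr)\,,\qquad
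  P=-K\Oa+\frac{\eps\xi_1}{2\pi}+\frac1{2\pi}\log\frac1\eps-\Psi_0(0)\,.
\end{equation}
We have $|\Oa-G|\le\eps G$, $\int\Oa=1$ and $\int\xi\,\Oa=0$, and $\Oa(t_0)$ is
admissible. From now on we take $\Omega^{in}=\Oa(t_0)$ in \eqref{eq:rhoin}.

\begin{lemma}\label{lem:P}
We have $|P|+|\Phi'(\Oa)|\lesssim\jap{\xi}$ in $\RR^2$, and
\begin{alignat}{2}
  \label{eq:Pout} 2\pi P&\ge\eps\xi_1+\log R-C &\qquad&\text{in }B_R^c\,,\\
  \label{eq:Pgrad} |\nabla(P-\Psi_0)|&\lesssim\eps &&\text{in }B_{2R}\,,\\
  \label{eq:Pin} |P+\Phi'(\Oa)|&\lesssim\eps^3\jap{\xi}^N &&\text{in }B_R\,.
\end{alignat}
In particular,
\begin{equation}\label{eq:Ptest}
  \jap{P+\Phi'(\Oa),f}=\cO(\eps^3)\qquad\text{whenever}\quad|f|\lesssim\jap{\xi}^NG\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $2\pi\Delta^{-1}\Oa=\log\jap{\xi}+\cO(1)$, we have
\[
  2\pi P=\eps\xi_1+\log\frac{\jap{\xi}}{\eps\jap{\xi^*}}+\cO(1)\,,\qquad\text{where}\quad
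  \jap{\xi}^{-1}\le\eps\jap{\xi^*}\le1+\eps\jap{\xi}\,.
\]
This gives \eqref{eq:Pout} and the bound on $|P|$. The bound on $\Phi'(\Oa)$ is clear
from \eqref{def:Phi}. In $B_{2R}$ we have $\nabla\Delta^{-1}(\Oa-G)=\cO(\eps^2)$ and
$\nabla\cT\Delta^{-1}\Oa=\cO(\eps)$, which proves \eqref{eq:Pgrad}.

Now let $\xi\in B_R$. We insert $\log|1+z|=\mathrm{Re}(z-z^2/2)+\cO(|z|^3)$, with
$z=\eps(\xi+\bar\eta)$, in the integral defining $\cT\Delta^{-1}\Oa$. The region
$|\eta|\ge1/(4\eps)$ contributes $\cO(\eps^\infty)$. As $\int\eta\,\Oa=0$ and
$\int\bar\eta^2\,\Oa=\cO(\eps^2)$, we find
\[
  2\pi\,\cT\Delta^{-1}\Oa=\log\frac1\eps+\eps\xi_1-\frac{\eps^2}2\,Q
  +\cO\bigl(\eps^3\jap{\xi}^3\bigr)\,.
\]
Therefore $P=-\Phi'(G)+\eps^2\bigl(\Delta^{-1}\Omega_2+Q/(4\pi)\bigr)+\cO(\eps^3\jap{\xi}^3)$.
On the other hand, $s^2\Phi'''(s)$ is bounded on $(0,1]$, so that
$\Phi'(\Oa)=\Phi'(G)+\eps^2A\Omega_2+\cO(\eps^4k^2)$. Adding up and using
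\eqref{def:alpha}, we obtain \eqref{eq:Pin}.
\end{proof}

\section{Control of the perturbation}\label{sec:pert}

We write $\Omega=\Oa+w$, so that $|w|\lesssim1$ and $\int w=\int\xi_1w=0$. The size of
the perturbation is measured by
\begin{equation}\label{def:H}
  \cH=\cB+m+|J|\,,\qquad\text{where}\quad
  \cB=\int_{B_R}\frac{G}{G+|w|}\,Aw^2\,\dd\xi\,.
\end{equation}
This quantity is quadratic in $w$ where $|w|\ll G$, and linear elsewhere. The main
estimate of the paper is the following.

\begin{theorem}\label{thm:H}
For the regular solutions and for the limit solution, $\cH\lesssim\eps^5+\delta\eps^4$ up
to time $T$.
\end{theorem}

The proof is a continuity argument, based on the assumption
\begin{equation}\label{eq:boot}
  \cH\le\eps^4\,.
\end{equation}
Its immediate consequences are listed in Section~\ref{ssec41}. In Section~\ref{ssec42} we
show that the quadrupolar moments of $w$ average out in time. The Lyapunov functional is
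introduced in Section~\ref{ssec43}. We bound it from below in Section~\ref{ssec44}, do
the same for its dissipation in Section~\ref{ssec45}, and conclude in
Section~\ref{ssec46}.

\subsection{First bounds on the perturbation and the speed}\label{ssec41}

Let $v=w$ on the set $\{\xi\in B_R:|w|\le G/10\}$, and $v=0$ elsewhere.

\begin{lemma}\label{lem:w}
At any time when \eqref{eq:boot} holds, we have
\begin{gather}\label{eq:v}
  \|v\|_\cX^2\le\frac{11}{10}\,\cB\,,\qquad \int_{B_R^c}|w|\lesssim\eps^4\,,\qquad
  \|w-v\|_1+\int\min\Bigl(\frac{w^2}G,|w|\Bigr)\lesssim R^2\eps^4\,,\\ \label{eq:w}
  \|w\|_1+\|\Omega-G\|_1+\int_{B_{2R}}\jap{\xi}^N\bigl(|w|+|\Omega-G|\bigr)\lesssim\eps^2\,,\\
  \label{eq:speed}
  2\pi Z'=1-2\pi\alpha\eps^4+2\eps^2\int_{B_R}Qw+\cO\bigl(\eps^5+\cH\bigr)\,.
\end{gather}
In particular $2\pi Z'=1+\cO(\eps^4)$.
\end{lemma}

\begin{proof}
The first two bounds are clear from \eqref{def:H}. In $B_R$ we have $AG\gtrsim R^{-2}$,
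so that $|w-v|$ and $\min(w^2/G,|w|)$ are at most $CR^2$ times the integrand of $\cB$.
This proves \eqref{eq:v}. Then \eqref{eq:w} follows, because
$\int\jap{\xi}^N|v|\lesssim\|v\|_\cX\lesssim\eps^2$ and $R^N\|w-v\|_1\lesssim\eps^3$.

Consider now the complex moments $M_j=\int_{B_R}\xi^j\,\Omega$. We have $M_0=1-m$, and
$\eps M_1=\cO(\cH)$ by \eqref{eq:mom}. Since $G$ is radial, \eqref{eq:w} gives
$M_j=\cO(\eps^2)$ for $1\le j\le4$. We expand the fraction in \eqref{eq:Zp} to fourth
order in $\eps(\xi+\bar\eta)$. The terms of order $0$ and $1$ give $1+\cO(\cH)$, and the
term of order $2$ gives $2\eps^2\,\mathrm{Re}\,M_2+\cO(\cH)$. The terms of order $3$ and
$4$ and the remainder are $\cO(\eps^5)$. Finally
$\mathrm{Re}\,M_2=-\pi\alpha\eps^2+\int_{B_R}Qw+\cO(\eps^\infty)$ by \eqref{def:alpha}.
\end{proof}

\subsection{Averaging by the fast rotation}\label{ssec42}

By \eqref{eq:w}, a moment $\int_{B_R}\ell w$ with $\ell\in\cQ$ is $\cO(\eps^2)$. We show
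that it is much smaller up to a time derivative. This is an instance of the classical
method of perturbed test functions.

\begin{lemma}\label{lem:aver}
For any $\ell\in\cQ$ there is a smooth function $a_\ell(t)$ such that, at any time when
\eqref{eq:boot} holds,
\begin{equation}\label{eq:aver}
  a_\ell=\cO(\eps^2)\,,\qquad
  \int_{B_R}\ell w=\delta\,t\,a_\ell'+\cO\bigl(\eps^3+\delta\eps^2\bigr)\,.
\end{equation}
\end{lemma}

The constants and exponents depend on $\ell$, but we only apply the lemma to two fixed
functions, which do not depend on $\kappa$.

\begin{proof}
Let $g$ be given by Lemma~\ref{lem:invert}, and set
$\varphi=\chi_R\,\partial_\theta g/(2G)$ and $a_\ell=\jap{\Omega,\varphi}$. Since
$\{\varphi,G\}=\frac12G\,\partial_\theta\varphi$ and $\partial_\theta^2g=-4g$, we have,
using \eqref{def:A},
\begin{equation}\label{eq:phi}
  \{\varphi,G\}=-\chi_Rg\,,\qquad \{\Psi_0,\varphi\}=-\chi_RAg\,.
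\end{equation}
Let $\cL^*=\Delta-\frac12\xi\cdot\nabla$. The functions $\varphi$ and
$(t\partial_t+\cL^*)\varphi$ are $\cO(\jap{\xi}^N)$, are supported in $B_{2R}$, and have
zero angular mean. By \eqref{eq:w}, their integrals against $\Omega$ are $\cO(\eps^2)$.
Testing \eqref{eq:Om} against $\varphi$, we thus get
\[
  \delta\,t\,a_\ell'+\cO(\delta\eps^2)
  =\bigl\langle\Omega,\{Kw-P,\varphi\}\bigr\rangle
  -\eps\Bigl(Z'-\frac1{2\pi}\Bigr)\jap{\Omega,\partial_2\varphi}\,.
\]
The last term is $\cO(\eps^5)$ by Lemma~\ref{lem:w}. We split the other one as
\[
  \bigl\langle G,\{Kw,\varphi\}\bigr\rangle-\bigl\langle w,\{P,\varphi\}\bigr\rangle
  +\bigl\langle\Omega-G,\{Kw,\varphi\}\bigr\rangle-\bigl\langle\Oa,\{P,\varphi\}\bigr\rangle
  =:I_1+I_2+I_3+I_4\,.
\]
By \eqref{eq:phi} and \eqref{eq:decay},
$I_1=-\jap{w,K(\chi_Rg)}=\jap{w,\Delta^{-1}g-\cT\Delta^{-1}g}+\cO(\eps^\infty)$. Here
$\Delta^{-1}g$ is bounded, and $\cT\Delta^{-1}g=\cO(\eps)$ in $B_R$. Using \eqref{eq:v}
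and \eqref{eq:w}, together with \eqref{eq:Pgrad} and \eqref{eq:phi} for $I_2$, we find
\[
  I_1=\int_{B_R}w\,\Delta^{-1}g+\cO(\eps^3)\,,\qquad I_2=\int_{B_R}w\,Ag+\cO(\eps^3)\,.
\]
Thus $I_1+I_2=\int_{B_R}\ell w+\cO(\eps^3)$. Next,
$\|\nabla Kw\|_\infty\lesssim\|w\|_1^{1/2}\|w\|_\infty^{1/2}\lesssim\eps$, so that
$I_3=\cO(\eps^3)$ by \eqref{eq:w}. Finally
$I_4=-\jap{P,\{\varphi,\Oa\}}=-\jap{P+\Phi'(\Oa),\{\varphi,\Oa\}}=\cO(\eps^3)$ by
\eqref{eq:Ptest}.
\end{proof}

\subsection{The Lyapunov functional}\label{ssec43}

The logarithmic Sobolev inequality, see \cite{Gr} or \cite[Theorem~8.14]{LL}, states that
for all $p>0$ and all nonzero $f\in H^1(\RR^2)$,
\begin{equation}\label{eq:LSI}
  S_p(f):=\frac4p\,\|\nabla f\|_2^2-\int f^2\log\frac{f^2}{\|f\|_2^2}
  -\Bigl(2+\log\frac{4\pi}p\Bigr)\|f\|_2^2\ \ge\ 0\,.
\end{equation}
Equality holds for $f=G^{p/2}$. Let $W$ be a positive Schwartz function of unit mass. For
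$1\le p\le2$ we put
\[
  c_p=\|G\|_p^{-p}=p\,(4\pi)^{p-1}\,,\qquad \cN_p[W]=c_p\int W^p\,,
\]
and we define $\cF=\cC-\cE$ and its dissipation $\cD\ge0$ by
\begin{gather*}
  \cC[W]=\frac1{8\pi}\int_1^2\frac{\cN_p[W]^{2/p}-1}{p(p-1)}\,\dd p\,,\qquad
  \cE[W]=\frac12\jap{KW,W}\,,\\
  \cD[W]=\int_1^2\frac{c_p}{4\pi p^2}\,\cN_p[W]^{2/p-1}\,S_p\bigl(W^{p/2}\bigr)\,\dd p\,.
\end{gather*}
There is no difficulty at $p=1$, because $\cN_1=1$ and because $W\log W$ and
$|\nabla W|^2/W$ decay rapidly. On perturbations of zero mean, the derivative of $\cC$ is
\begin{equation}\label{eq:Cp}
  \cC'[W]=\frac1{4\pi}\int_1^2\cN_p[W]^{2/p-1}\,\frac{(4\pi W)^{p-1}-1}{p-1}\,\dd p\,.
\end{equation}
The following identity is the heart of the proof. The coefficients $b_1,b_2$, which are
large in \eqref{eq:Om}, do not appear in it.

\begin{proposition}\label{prop:identity}
Let $W(t)$ be a smooth family of positive Schwartz functions of unit mass, such that
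$(t\partial_t-\cL)W=\{b_1\xi_1-b_2KW,W\}+\mathsf r$, where $b_1,b_2$ depend only on time
and $\mathsf r$ has compact support and zero mean. Then
\begin{equation}\label{eq:identity}
  t\frac{\dd}{\dd t}\cF[W]=\frac1{8\pi}-\cD[W]-\jap{W,\cT W}
  +\bigl\langle\cC'[W]-KW,\mathsf r\bigr\rangle\,.
\end{equation}
\end{proposition}

\begin{proof}
The source $\mathsf r$ produces the last term by the chain rule, so we omit it from the
computation. The Poisson bracket does not affect $\cN_p$. With $f=W^{p/2}$, we find
\[
  t\partial_t\cN_p=(p-1)\Bigl(\cN_p-\frac{4c_p}p\,\|\nabla f\|_2^2\Bigr)\,,\qquad
  p\,\partial_p\cN_p=c_p\int f^2\log f^2+(1+p\log4\pi)\,\cN_p\,.
\]
Since $\|f\|_2^2=\cN_p/c_p$ and $\log c_p+\log(4\pi/p)=p\log4\pi$, it follows that
\[
  \bigl(t\partial_t+p(p-1)\partial_p\bigr)\cN_p=(p-1)\bigl(\cN_p\log\cN_p-c_pS_p(f)\bigr)\,.
\]
The logarithmic term disappears when we take the power $2/p$:
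\[
  \frac{t\partial_t\,\cN_p^{2/p}}{p(p-1)}+\partial_p\bigl(\cN_p^{2/p}\bigr)
  =-\frac{2c_p}{p^2}\,\cN_p^{2/p-1}S_p(f)\,.
\]
We integrate over $p\in[1,2]$. As $\cN_1=1$ and $\cN_2=8\pi\|W\|_2^2$, this gives
\begin{equation}\label{eq:dC}
  t\frac{\dd}{\dd t}\cC[W]=\frac1{8\pi}-\|W\|_2^2-\cD[W]\,.
\end{equation}
On the other hand, $2\cE[W]$ is the kinetic energy $-\frac12\int\omega\Delta^{-1}\omega\,\dd x$
of the odd vorticity $\omega=\eps^{-2}(\cT W-W)$. It is unchanged by self-advection and
by translations, and viscosity dissipates it at the rate $\delta\int\omega^2\dd x$. Hence
\[
  t\frac{\dd}{\dd t}\cE[W]=-\frac12\|W-\cT W\|_2^2=-\|W\|_2^2+\jap{W,\cT W}\,.
\]
When we subtract this from \eqref{eq:dC}, the enstrophy cancels and we obtain
\eqref{eq:identity}.
\end{proof}

Until Section~\ref{ssec46} we consider only regular solutions.
Proposition~\ref{prop:identity} applies to $\Omega$ with $\mathsf r=0$, and
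$\jap{\Omega,\cT\Omega}\ge0$. It also applies to $\Oa$, with $b_1=b_2=0$ and
$\mathsf r=(t\partial_t-\cL)(\eps^2\chi_R\Omega_2)$. This source is
$\cO(\eps^2\jap{\xi}^NG)$ and is orthogonal to $1$ and $\xi_1$. As $k$ has zero angular
mean and $(1+y)^p-1-py=\cO((p-1)y^2)$ for $|y|\le\frac12$, we have
\begin{equation}\label{eq:Npa}
  \cN_p[\Oa]=1+\cO\bigl((p-1)\eps^4\bigr)\,.
\end{equation}
Comparing \eqref{eq:Cp} with \eqref{def:Phi} and using \eqref{eq:Ptest}, we deduce that
\[
  \bigl\langle\cC'[\Oa]-K\Oa,\mathsf r\bigr\rangle
  =\jap{\Phi'(\Oa)+P,\mathsf r}+\cO(\eps^6)=\cO(\eps^5)\,.
\]
Moreover $\jap{\Oa,\cT\Oa}=\cO(\eps^\infty)$. Subtracting the two identities, we arrive
at
\begin{equation}\label{eq:relative}
  t\frac{\dd}{\dd t}\bigl(\cF[\Omega]-\cF[\Oa]\bigr)
  \le-\bigl(\cD[\Omega]-\cD[\Oa]\bigr)+C\eps^5\,.
\end{equation}
It remains to bound the two differences from below, at a fixed time.

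\subsection{Lower bound on the functional}\label{ssec44}

\begin{proposition}\label{prop:coer}
If \eqref{eq:boot} holds, then $\cF[\Omega]-\cF[\Oa]\ge\frac1{20}\cH-C\eps^5$.
\end{proposition}

\begin{proof}
By \eqref{def:Phi}, we have
$\int\Phi(W)-\int\Phi(G)=\frac1{4\pi}\int_1^2\frac{\cN_p[W]-1}{p^2(p-1)}\,\dd p$. Since
$y^{2/p}-1\ge\frac2p(y-1)$, it follows that $\cC[W]\ge\int\Phi(W)-\int\Phi(G)$. For
$W=\Oa$, equality holds up to $\cO(\eps^8)$ by \eqref{eq:Npa}. Also
$-\jap{K\Oa,w}=\jap{P,w}$, because $\int w=\int\xi_1w=0$. Thus
\begin{equation}\label{eq:split}
  \cF[\Omega]-\cF[\Oa]\ge\int\Theta\,\dd\xi-\cE[w]-C\eps^8\,,\qquad
  \Theta:=\Phi(\Omega)-\Phi(\Oa)+Pw\,.
\end{equation}

\smallskip\noindent{\it Step 1: The core.}
Both $\Omega$ and $\Oa$ are at most $s=(1+\eps)(G+|w|)$. By the monotonicity properties
of $\Phi''$, on the interval $(0,s]$ we have $\Phi''\ge\Phi''(s)\ge AG/s$. Taylor's
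formula, \eqref{eq:Pin} and \eqref{eq:w} therefore give
\begin{equation}\label{eq:step1}
  \int_{B_R}\Theta\ge\frac{\cB}{2(1+\eps)}+\int_{B_R}\bigl(\Phi'(\Oa)+P\bigr)w
  \ge\frac{\cB}2-C\eps^5\,.
\end{equation}

\smallskip\noindent{\it Step 2: The exterior.}
If $0<\lambda\le\frac1{4\pi}$, then
$\lambda\Phi'(\lambda)-\Phi(\lambda)=\int_0^\lambda s\Phi''(s)\,\dd s\le\lambda$, so that
$\Phi(\Omega)\ge\Phi'(\lambda)\Omega-\lambda$ by convexity. We choose
$\lambda=\frac1{4\pi}\exp(-5R-\e^{-2R}|\xi|)$. Then $\int\lambda\lesssim\e^{-R}$ and,
since $\Ein'\le1$,
\[
  -4\pi\Phi'(\lambda)=\Ein\bigl(5R+\e^{-2R}|\xi|\bigr)\le\log R+C+\e^{-2R}|\xi|\,.
\]
We combine this with \eqref{eq:Pout} and \eqref{eq:mom}. The terms involving $\Oa$ are
$\cO(\eps^\infty)$. As $R$ is large, we obtain
\begin{equation}\label{eq:step2}
  \int_{B_R^c}\Theta\ge\Bigl(\frac{\log R}{2\pi}-\frac{\log R}{4\pi}-C\Bigr)m
  +\frac J{2\pi}-C\eps^5\ge\frac{m+|J|}{2\pi}-C\eps^5\,.
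\end{equation}

\smallskip\noindent{\it Step 3: The energy.}
By the triangle inequality, the logarithm in \eqref{def:K} is bounded in absolute value
by
\[
  \log\bigl(1+|\eta-\eta^*|\bigr)+\log_+\frac1{|\xi-\eta|}+\log_+\frac1{|\xi-\eta^*|}\,,
\]
and the first term is $\cO(R+\e^{-2R}|\eta|)$. As $\|w\|_2\lesssim R\eps^2$ by
\eqref{eq:v}, we deduce from \eqref{eq:mom} and \eqref{eq:w} that
$\|K(w+v)\|_\infty\lesssim R\eps^2$. Hence
\[
  \cE[w]-\cE[v]=\tfrac12\jap{K(w+v),w-v}=\cO(R^3\eps^6)\,.
\]
By \eqref{eq:v} and \eqref{eq:mom}, the moments $\int v$ and $\int\xi v$ are
$\cO(\eps^3)$. In particular
\[
  2\pi\jap{\cT\Delta^{-1}v,v}=\Bigl(\int v\Bigr)^2\log\frac1\eps
  +\iint\log|1+\eps(\xi+\bar\eta)|\,v(\xi)v(\eta)\,\dd\xi\,\dd\eta=\cO(\eps^5)\,.
\]
We can also cancel these moments by adding to $v$ a function of size $\cO(\eps^3)$
supported in $B_1$. This changes $\jap{\Delta^{-1}v,v}$ and $\|v\|_\cX^2$ by
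$\cO(\eps^5)$, because $\|v\|_\cX\lesssim\eps^2$. Lemma~\ref{lem:Hardy} and \eqref{eq:v}
then yield
\begin{equation}\label{eq:step3}
  \cE[w]\le\frac25\,\|v\|_\cX^2+C\eps^5\le\frac{11}{25}\,\cB+C\eps^5\,.
\end{equation}
Inserting \eqref{eq:step1}--\eqref{eq:step3} into \eqref{eq:split} concludes the proof.
\end{proof}

\subsection{Lower bound on the dissipation}\label{ssec45}

No spectral information is needed here. We transfer the inequality \eqref{eq:LSI} from
$G$ to $\Oa$ by a multiplication, in the spirit of Holley and Stroock \cite{HS}. Define
the following elements of $\cQ$:
\[
  k_p=-2\Delta k+p\,\xi\cdot\nabla k-pk\,,\qquad
  \ell_*=\int_1^2\frac{c_p}{4\pi p}\,G^{p-1}k_p\,\dd p\,.
\]

\begin{proposition}\label{prop:diss}
If \eqref{eq:boot} holds, then $\cD[\Omega]-\cD[\Oa]\ge\eps^2\int_{B_R}\ell_*w-C\eps^5$.
\end{proposition}

\begin{proof}
All estimates below are uniform in $p\in[1,2]$. Let $f=\Omega^{p/2}$, $f_a=\Oa^{p/2}$,
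$f_0=G^{p/2}$ and $z=f-f_a$. Distinguishing the cases $|w|\le\Oa/2$ and $|w|>\Oa/2$, and
recalling that $\Omega\lesssim1$, we see that
\begin{equation}\label{eq:z}
  z^2+\bigl|2f_az-p\,\Oa^{p-1}w\bigr|\lesssim\min\bigl(w^2/G,|w|\bigr)\,.
\end{equation}
By \eqref{eq:v}, the right-hand side has integral $\cO(R^2\eps^4)$. For a functional $I$,
let $\cR[I]=I(f)-I(f_a)-I'(f_a)z$ be its Taylor remainder. With $h(s)=s^2\log s^2$ and
$\mu=2+\log(4\pi/p)$, we have
\[
  S_p(f)=\frac4p\,\|\nabla f\|_2^2-\mu\|f\|_2^2-\int h(f)+h(\|f\|_2)\,.
\]

\smallskip\noindent{\it Step 1: The remainder.}
The function $h''(s)=4\log s+6$ is bounded from above on bounded sets, and
$f\mapsto h(\|f\|_2)$ is smooth near $f_0$ in $L^2$. Therefore
\begin{equation}\label{eq:R1}
  \cR[S_p]\ge2\|\nabla z\|_2^2-C\|z\|_2^2\,.
\end{equation}
To get a second bound, let $q=f_0/f_a$. Then $q=1$ outside $B_{2R}$, and
$|q-1|+|\nabla q|\lesssim\eps^2R^N$. The functional $f\mapsto S_p(qf)$ is nonnegative by
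\eqref{eq:LSI}, and it vanishes at $f_a$ together with its derivative. So its remainder
is nonnegative, and $\cR[S_p]\ge\cR[I]$, where
\begin{align*}
  I(f)=S_p(f)-S_p(qf)
  ={}&\frac4p\int\bigl(|\nabla f|^2-|\nabla(qf)|^2\bigr)+\int\bigl(h(q)+\mu(q^2-1)\bigr)f^2\\
  &+\bigl[h(\|f\|_2)-h(\|qf\|_2)\bigr]+\int(q^2-1)\,h(f)\,.
\end{align*}
The first line is a quadratic form of norm $\cO(\eps^2R^N)$ on $H^1$. The Hessian of the
bracket near $f_0$ is $\cO(\eps^2R^N)$ on $L^2$. For the last term we use
$(1-s)f_a\le f_a+sz\lesssim1$, which shows that in $B_{2R}$
\[
  |h(f)-h(f_a)-h'(f_a)z|\le z^2\int_0^1|h''(f_a+sz)|\,\dd s
  \lesssim\bigl(1+|\log f_a|\bigr)z^2\lesssim R^2z^2\,.
\]
Altogether $\cR[S_p]\ge-\gamma(\|\nabla z\|_2^2+\|z\|_2^2)$ with $\gamma=C\eps^2R^N$.
Adding $\gamma/2$ times \eqref{eq:R1} eliminates the gradient, and we get
\begin{equation}\label{eq:R2}
  \cR[S_p]\ge-C\gamma\|z\|_2^2\ge-C\eps^5\,.
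\end{equation}

\smallskip\noindent{\it Step 2: The linear term.}
We have $S_p'(f_a)z=\jap{U,2f_az}$ and $S_p(f_a)=\jap{U,f_a^2}$, where
\[
  U=-\frac4p\,\frac{\Delta f_a}{f_a}-\log\frac{f_a^2}{\|f_a\|_2^2}-\mu\,.
\]
The same expression with $f_0$ in place of $f_a$ vanishes. Writing $f_a=\e^bf_0$ with
$b=\frac p2\log(1+\eps^2\chi_Rk)$, we thus find
\[
  U=-\frac4p\bigl(\Delta b+|\nabla b|^2\bigr)+2\,\xi\cdot\nabla b-2b+\log\cN_p[\Oa]
  =\eps^2U_2+\cO(\eps^4R^N)\,,
\]
where $U_2=(-2\Delta+p\,\xi\cdot\nabla-p)(\chi_Rk)$. The function $U_2$ is $\cO(R^N)$,
has zero angular mean, and equals $k_p$ in $B_R$. It follows that
$S_p(f_a)=\cO(\eps^4R^N)$. Using \eqref{eq:z}, \eqref{eq:v} and \eqref{eq:w} to evaluate
$\jap{U,2f_az}$, and recalling \eqref{eq:R2}, we also obtain
\begin{equation}\label{eq:Sp}
  S_p(f)\ge S_p(f_a)+\eps^2\int_{B_R}p\,G^{p-1}k_p\,w-C\eps^5\,.
\end{equation}

We multiply \eqref{eq:Sp} by $\frac{c_p}{4\pi p^2}\,\cN_p[\Omega]^{2/p-1}$ and integrate
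over $p$. The right-hand side of \eqref{eq:Sp} is $\cO(\eps^4R^N)$, and both
$\cN_p[\Omega]$ and $\cN_p[\Oa]$ are $1+\cO(\eps^2)$ by \eqref{eq:w} and \eqref{eq:Npa}.
On that side we may therefore replace $\cN_p[\Omega]$ by $\cN_p[\Oa]$ or by $1$, at the
cost of an error $\cO(\eps^5)$. This gives the result.
\end{proof}

\subsection{End of the proof}\label{ssec46}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Consider a regular solution. Since $w(t_0)=0$, we have $\cH(t_0)=\cO(\eps_0^\infty)$, so
that \eqref{eq:boot} holds on a maximal interval $[t_0,t_1]\subset[t_0,T]$. Let
\[
  Y=\cF[\Omega]-\cF[\Oa]+\delta\eps^2a_{\ell_*}\,.
\]
On that interval, \eqref{eq:relative}, Proposition~\ref{prop:diss} and
Lemma~\ref{lem:aver} give
\[
  tY'\le-\eps^2\int_{B_R}\ell_*w+\delta\eps^2\bigl(t\,a_{\ell_*}'+a_{\ell_*}\bigr)+C\eps^5
  \le C\bigl(\eps^5+\delta\eps^4\bigr)\,.
\]
As $Y(t_0)=\cO(\delta\eps_0^4)$ and $\eps^2=\delta t$, integration yields
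$Y\le C(\eps^5+\delta\eps^4)$. By Proposition~\ref{prop:coer} we conclude that
$\cH\le C(\eps+\delta)\eps^4$ on $[t_0,t_1]$. If $\delta_0$ is small enough, this is at
most $\eps^4/2$, and therefore $t_1=T$ by continuity. The constant does not depend on
$t_0$. Along the sequence of Lemma~\ref{lem:basic}, both $Z(t)$ and
$\Omega(t)\in L^1\cap L^\infty$ converge. Since $J=-\eps\int_{B_R}\xi_1\Omega$, so does
$\cH(t)$, and the bound holds for the limit solution too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take the limit solution. By Theorem~\ref{thm:H}, Lemmas~\ref{lem:w} and~\ref{lem:aver}
apply on $(0,T]$. We remove the oscillating part of the speed by setting
$Z_\sharp=Z-\eps^4a_Q/\pi$. Since
$(\eps^4a_Q)'=\eps^2\,\delta\,t\,a_Q'+2\delta\eps^2a_Q$, it follows from \eqref{eq:speed},
\eqref{eq:aver} and Theorem~\ref{thm:H} that
\begin{equation}\label{eq:final}
  2\pi Z_\sharp'=1-2\pi\alpha\eps^4+\cO\bigl(\eps^5+\delta\eps^4\bigr)\,,\qquad
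  Z_\sharp(0+)=0\,.
\end{equation}
The function $Z_\sharp$ is smooth for $t>0$. To have smoothness at $t=0$ as well, consider
the polynomial $Z_\flat(t)=t/(2\pi)-\alpha\delta^2t^3/3$. By \eqref{eq:final},
$|Z_\sharp-Z_\flat|\lesssim t(\eps^5+\delta\eps^4)$. Hence
$Z_2=Z_\sharp+\chi(t)(Z_\flat-Z_\sharp)$ is smooth on $[0,T]$, still satisfies
\eqref{eq:final}, and $|Z_2-Z|\lesssim\eps^4$. Finally, by \eqref{eq:w},
\[
  \|\omega-\omega_\app\|_1\le2\,\|\Omega-G\|_1+2\,\frac{|Z_2-Z|}{\eps}\,\|\partial_2G\|_1
  \lesssim\eps^2\,.
\]
This proves \eqref{eq:main}.
\end{proof}

\appendix
\section{}

\subsection{Regular solutions and their limit}\label{ssecA1}

We prove Lemma~\ref{lem:basic}. Let $\omega$ be the global smooth solution of
\eqref{eq:NS} with data $\tilde\rho-\rho$ at time $t_0$. It is odd in $x_1$, and its
velocity $u$ is bounded with all its derivatives, locally in time. Let $\rho$ solve the
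linear advection-diffusion equation with this velocity and the data \eqref{eq:rhoin}.
Then $\rho$ is a positive Schwartz function of unit mass. By symmetry $\tilde\rho$ solves
the same linear equation, so that $\omega=\tilde\rho-\rho$. The conservation of
$\int x_1\omega$ gives $\int x_1\rho=\frac12$.

Next we check that $\rho\ge\tilde\rho$ for $x_1>0$ at time $t_0$. In that half-plane
$|\xi^*|\ge\max(|\xi|,1/(2\eps_0))$, so that $\Omega^{in}(\xi^*)=G(\xi^*)$. This is at
most $G(\xi)$ in general, and at most $G(\xi)/2$ if $|\xi|\le1/(4\eps_0)$. Hence
$\Omega^{in}(\xi^*)\le\Omega^{in}(\xi)$. The inequality persists by the maximum
principle, since $\omega$ vanishes for $x_1=0$.

Nash's estimate states that $\|\rho(t)\|_\infty\le C\|\rho(t_0)\|_1/(\delta(t-t_0))$,
with a constant independent of the divergence-free drift, see \cite{Na,CL}. We use it for
$t\ge2t_0$, and the maximum principle for $t\le2t_0$, to get $\rho\lesssim\eps^{-2}$. Thus
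$\|u\|_\infty\lesssim\|\omega\|_1^{1/2}\|\omega\|_\infty^{1/2}\lesssim\eps^{-1}$. The
quantity $I=\eps^2+\int|x-x_r|^2\rho$ therefore satisfies $I'\le5\delta+C\sqrt I/\eps$.
So $(\sqrt I)'\lesssim1/\eps$, and $\sqrt I\lesssim\eps/\delta$. This proves
\eqref{eq:basic}.

Now fix $\delta$ and let $t_0\to0$. By \eqref{eq:basic} and parabolic regularity, all
derivatives of $\rho$ are bounded in $L^1\cap L^\infty$ on compact subintervals of
$(0,\infty)$, uniformly for small $t_0$. In view of the bound on the second moment, a
subsequence converges in $L^1(\jap{x}\dd x)\cap L^\infty$, locally uniformly in time. The
limit is smooth and satisfies \eqref{eq:rho}, \eqref{eq:basic}. The last bound in
\eqref{eq:basic} shows that $\rho(t)\rightharpoonup\delta_{x_r}$ as $t\to0$. By the
uniqueness theorem of \cite{GG} recalled in the introduction, $\tilde\rho-\rho$ is the
solution of \eqref{eq:NS}, \eqref{eq:data}. \qed

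\subsection{A Hardy-type inequality}\label{ssecA2}

We prove Lemma~\ref{lem:Hardy}. Let $x=r^2/4$, so that $A=(\e^x-1)/x$. Since
$\e^x-1\ge x+\frac{x^2}2+\frac{x^3}6\ge\frac54x^2$, we have
$A^{-1}\le\frac45\cdot\frac4{r^2}$. If $v$ contains only modes $n\ge2$, so does
$\psi=\Delta^{-1}v$, and
\[
  \|A^{-1}\psi\|_\cX^2\le\frac45\int\frac{4\psi^2}{r^2}\le\frac45\int|\nabla\psi|^2
  =-\frac45\jap{\psi,v}\le\frac45\,\|A^{-1}\psi\|_\cX\,\|v\|_\cX\,.
\]
This proves i), and also the inequality in ii) for these modes.

Both quadratic forms in ii) are diagonal in the angular Fourier decomposition. So it
remains to treat $v=v_n(r)\cos n\theta$ with $n\in\{0,1\}$, the case of $\sin\theta$
being identical. Let $M=\int_0^rs^{n+1}v_n(s)\,\dd s$. Then $M=\cO(r^{n+2})$ near the
origin, and $M=0$ for large $r$ by the moment conditions. We have
$\Delta^{-1}v=\psi_n(r)\cos n\theta$ with $(r^{-n}\psi_n)'=r^{-2n-1}M$. Hence
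\[
  -\int_0^\infty\psi_nv_n\,r\,\dd r=\int_0^\infty\frac{M^2}{r^{2n+1}}\,\dd r\,,\qquad
  \int_0^\infty Av_n^2\,r\,\dd r=\int_0^\infty\frac{A\,(\partial_rM)^2}{r^{2n+1}}\,\dd r\,.
\]
In the variable $x$, and with $a=Ax^{-n}$, it is thus enough to show that
\begin{equation}\label{eq:H1}
  \int_0^\infty a\,(M')^2\,\dd x\ge\frac32\int_0^\infty\frac{M^2}{x^{n+1}}\,\dd x\,.
\end{equation}
The positive function $M_*=x^{n+1}\e^{-x}$ satisfies
$aM_*'=\e^{-x}-1+(n+1)\int_0^1\e^{-sx}\dd s$. Therefore
\[
  -(aM_*')'=\e^{-x}+(n+1)\int_0^1s\,\e^{-sx}\,\dd s\ge\frac32\,\e^{-x}
  =\frac32\,\frac{M_*}{x^{n+1}}\,.
\]
We integrate the pointwise inequality $a(M')^2\ge aM_*'\,(M^2/M_*)'$ by parts. The
boundary terms vanish, because $aM_*'$ is bounded and $M^2/M_*=\cO(x)$ as $x\to0$. This
gives \eqref{eq:H1}. \qed

\end{document}
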